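\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[When does Wilks' theorem hold?]{Necessary and Sufficient Conditions for Wilks' Theorem under Moment Condition Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the empirical likelihood (EL) ratio statistic has a chi-square limit. It does if and only if the sum of the moment functions is asymptotically standard normal after multiplication by deterministic matrices. The same condition is necessary and sufficient for the exponential tilting, Hellinger, $\chi^2$ and modified $\chi^2$ statistics. No moment is assumed, and the distribution may change with the sample size. The $\chi^2$ case shows that the multivariate Student statistic is asymptotically standard normal only for centered laws in the generalized domain of attraction of the normal law, which Gin\'e and G\"otze proved under symmetry. For EL and the other power divergences of index at most one, more is true: when the condition fails, the chi-square test over-rejects at some arbitrarily small nominal levels. We also characterize the validity of the test of overidentifying restrictions.
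\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

\noindent A moment condition model for a random vector $X$ with law $P_0$ asserts that
\[
\E[g(X,\theta_0)]=0
\]
for some $\theta_0\in\Theta\subset\R^d$, where the known function $g$ takes values in $\R^l$, $l\geq d$. Given an i.i.d.\ sample $X_1,\dots,X_n$, one can ask how much the observations must be reweighted for the constraint to hold at $\theta$. Measuring the reweighting by a $\varphi$-divergence gives, in the notation of \citet{BK2012}, the statistics
\[
T_n(\theta):=2n\widehat D_\varphi(\mathcal M_\theta,P_0),\qquad T_n^*:=\inf_{\theta\in\Theta}T_n(\theta).
\]
The empirical likelihood (EL) ratio is one of them. Tests and confidence regions are calibrated by Wilks' theorem, according to which $T_n(\theta_0)$ and $T_n^*$ are asymptotically $\chi^2_l$ and $\chi^2_{l-d}$. We consider two questions.

\textit{Problem 1}: For which distributions is Wilks' theorem true? Does the answer depend on the divergence?

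\textit{Problem 2}: When it is false, can the chi-square critical values still be conservative?\\

\noindent Sufficient conditions are well known. \citet{Owen1988,Owen1990} proved Wilks' theorem for EL under a finite covariance matrix. \citet{QL1994} treated overidentified models and \citet{Baggerly1998} the power divergences. \citet{NS2004} and \citet{BK2012} cover general criteria, assuming a moment of order greater than two. Some restriction is unavoidable if the level is to be controlled uniformly; see \citet{Romano2004}. Concerning Problem 2, the tendency of EL regions to undercover is explained to second order, under high moments and Cram\'er's condition, by the expansion of \citet{DHR1991}. In small samples it is explained by the convex hull bounds of \citet{Tsao2004}. We know of no necessary and sufficient condition for EL, even when $l=1$.

For the $\chi^2$-divergence, $T_n(\theta_0)$ is Hotelling's statistic, and Problem 1 has a history of its own. In dimension one, \citet{GGM1997} confirmed a conjecture of \citet{LMRS1973}: Student's statistic is asymptotically standard normal if and only if the law is centered and in the domain of attraction of the normal law. See \citet{CG2004} for the other limit laws and \citet{Mason2005} for triangular arrays. In higher dimension the natural class is the generalized domain of attraction of the normal law, described by \citet{HK1980} and \citet{Maller1993}. Membership of this class is sufficient \citep{VMK1996}. Necessity was proved by \citet{GG2004} for symmetric laws, and by \citet{Martsynyuk2013} under another additional condition. To our knowledge the general case has remained open.\\

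\noindent The main result of this paper is that Wilks' theorem holds if and only if the central limit theorem does. In more detail:
\begin{enumerate}
\item[1)] The equivalence holds for EL, for all power divergences of index $\gamma\le1$, and for the $\chi^2$-divergence. These statistics therefore have the same domain of validity, which we describe explicitly.
\item[2)] The $\chi^2$ case settles the problem of Gin\'e and G\"otze without symmetry.
\item[3)] The law may depend on $n$. We thus obtain all the classes of distributions over which the chi-square calibration is uniformly valid.
\item[4)] For $\gamma\le1$ the answer to Problem 2 is negative. A test that keeps its asymptotic level at all small levels is asymptotically exact at every level.
\item[5)] In smooth overidentified models, the limit of $T_n^*$ is $\chi^2_{l-d}$ if and only if the overidentifying combinations of $g(X,\theta_0)$ satisfy the central limit theorem.
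\end{enumerate}
The sufficiency parts follow the usual lines. The new content is necessity.

\noindent Section 2 introduces the divergences. Section 3 defines the statistics and gives the two facts on which the proofs rest. Section 4 states the results and Section 5 lists open questions. The proofs are in the Appendix.

We write $|\cdot|$ for the Euclidean norm of a vector or a tensor, $a\wedge b$ for the minimum, $\E[V;A]$ for $\E[V\one_A]$, and $\Rightarrow$ for convergence in distribution. For a positive definite matrix $D$, we set $\|v\|_D^2:=v^\top D^{-1}v$.

\section{Statistical divergences}

\noindent By a divergence we mean a closed convex function $\varphi:\R\to[0,+\infty]$ that is twice continuously differentiable near $1$, with $\varphi(1)=0$ and $\varphi''(1)=1$. The power divergences of index $\gamma\le1$ are given on $]0,+\infty[$ by
\[
\varphi_\gamma(x):=\frac{x^\gamma-\gamma x+\gamma-1}{\gamma(\gamma-1)},\qquad
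\varphi_0(x):=x-1-\log x,\qquad \varphi_1(x):=x\log x-x+1.
\]
They are extended by continuity at $0$ and by $+\infty$ on $]-\infty,0[$. The indices $-1$, $0$, $1/2$ and $1$ give the modified $\chi^2$, EL, Hellinger and Kullback--Leibler (exponential tilting) statistics. The $\chi^2$-divergence is $\varphi_2(x):=(x-1)^2/2$, on the whole line.

We use the convex conjugate $\psi$ of $\varphi$ in the form
\[
\rho(z):=-\psi(-z)=\inf_x\{\varphi(x)+zx\}\in[-\infty,+\infty[.
\]
It satisfies
\begin{equation}\label{rho}
\rho(z)\le z,\qquad \rho(z)=z-z^2/2+o(z^2)\quad(z\to0).
\end{equation}
If $\operatorname{dom}\varphi\subset[0,+\infty[$, then $\rho$ is nondecreasing.

\begin{assumption}\label{A1}
One of the following holds.
\begin{enumerate}
\item[a)] $\varphi=\varphi_2$.
\item[b)] $\operatorname{dom}\varphi\subset[0,+\infty[$, and $\rho(z)-2\log z\to+\infty$ as $z\to+\infty$.
\item[c)] $\operatorname{dom}\varphi\subset[0,+\infty[$, and for some $a>0$ we have $\rho(a)>\log2$ and $e^{\rho(z)}+e^{\rho(-z)}\ge2$ for $0\le z\le a$.
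\end{enumerate}
\end{assumption}

\begin{proposition}\label{P1}
The divergence $\varphi_\gamma$ satisfies Assumption \ref{A1}.b if $\gamma<0$, and Assumption \ref{A1}.c if $0\le\gamma\le1$.
\end{proposition}

\section{Minimum divergence statistics and their dual representation}

\noindent Fix $\theta$ and write $Y:=g(X,\theta)$. Only the law of $Y$ matters. So, for each $n$, let $Y,Y_1,\dots,Y_n$ be i.i.d.\ vectors in $\R^l$, where $l$ is fixed and the law may depend on $n$. We omit this dependence from the notation. Put
\[
U:=\sum_{i=1}^nY_i,\qquad S:=\sum_{i=1}^nY_iY_i^\top,
\]
and
\begin{equation}\label{Tn}
T_n:=2\inf\Big\{\sum_{i=1}^n\varphi(x_i)\ :\ \sum_{i=1}^nx_i=n,\ \sum_{i=1}^nx_iY_i=0\Big\},
\end{equation}
with $\inf\emptyset=+\infty$. This is $T_n(\theta)$, the mass given to $X_i$ being $x_i/n$. It is unchanged when an invertible matrix is applied to the $Y_i$.

If $x$ is feasible in (\ref{Tn}), then $\sum\varphi(x_i)=\sum\{\varphi(x_i)+x_i\lambda^\top Y_i\}$ for every $\lambda$. Hence
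\begin{equation}\label{dual}
T_n\ge2\sum_{i=1}^n\rho(\lambda^\top Y_i)\qquad\text{for all }\lambda\in\R^l.
\end{equation}
This half of the duality needs no qualification condition. For $\gamma\le1$ we shall use it to show that non-negligible observations make the upper tail of $T_n$ too heavy. As in the dual likelihood of \citet{Mykland1995}, we treat $\prod_i e^{\rho(\lambda^\top Y_i)}$ as a likelihood ratio.

For the $\chi^2$-divergence, least squares gives, when $S$ is invertible,
\begin{equation}\label{hot}
T_n=\frac{Q}{1-Q/n},\qquad Q:=U^\top S^{-1}U.
\end{equation}
Hotelling's statistic is $(1-1/n)T_n$. Here the tail can be lighter than the chi-square tail, and we compare moments instead, as do \citet{GGM1997} and \citet{GG2004}. The following identity replaces the symmetry assumption.

For a positive definite matrix $H$ and $y\in\R^l$, define
\begin{equation}\label{wu}
w:=(1+\|y\|_H^2)^{-1/2},\qquad u:=wH^{-1/2}y.
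\end{equation}
Let $a_j(H)$ be the expectation of the tensor $w\,u^{\otimes j}$ when $y$ has the law of $Y$ and $H$ is held fixed.

\begin{proposition}\label{P2}
Let $N\ge2$, and let $B$ be a positive definite random matrix independent of $Y_1,\dots,Y_N$. Put $D:=B+\sum_{i\le N}Y_iY_i^\top$ and $H:=B+\sum_{i=3}^NY_iY_i^\top$. Then
\[
\E\Big\|\sum_{i\le N}Y_i\Big\|_D^2=\E\sum_{i\le N}\|Y_i\|_D^2+N(N-1)\sum_{j\text{ odd}}\E|a_j(H)|^2 .
\]
\end{proposition}

\noindent So asymmetry can only increase the mean of Hotelling's statistic, and the increase measures the asymmetry.

\section{Asymptotic properties of the test statistics}

\subsection{Tests for a given value of the parameter}

The following assumption only excludes redundant moment conditions.

\begin{assumption}\label{A2}
The probability that $S$ is invertible tends to one.
\end{assumption}

\begin{theorem}\label{T1}
Under Assumption \ref{A2}, the following statements are equivalent.
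\begin{enumerate}
\item[1)] There are deterministic matrices $A_n$ such that $A_nU\Rightarrow\mathcal N(0,I_l)$.
\item[2)] For every $\delta>0$,
\begin{equation}\label{crit}
\sup_{\lambda:\ n\E[(\lambda^\top Y)^2\wedge1]\le1}\Big\{n\Prob(|\lambda^\top Y|>\delta)+n\big|\E[\lambda^\top Y;|\lambda^\top Y|\le1]\big|\Big\}\longrightarrow0 .
\end{equation}
\item[3)] $T_n\Rightarrow\chi^2_l$ for every divergence.
\item[4)] $T_n\Rightarrow\chi^2_l$ for at least one divergence satisfying Assumption \ref{A1}.
\end{enumerate}
\end{theorem}

\noindent Call a law \emph{full} if it is not carried by a proper linear subspace. \citet{HK1980} proved that a fixed, full and centered law satisfies statement 1) if and only if
\begin{equation}\label{HK}
\lim_{y\to\infty}\ \sup_{|\lambda|=1}\ \frac{y^2\,\Prob(|\lambda^\top Y|>y)}{\E[(\lambda^\top Y)^2\wedge y^2]}=0 .
\end{equation}
These are the centered laws in the generalized domain of attraction of the normal law.

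\begin{corollary}\label{C1}
Let the law of $Y$ be full and independent of $n$.
\begin{enumerate}
\item[1)] Under Assumption \ref{A1}, $T_n\Rightarrow\chi^2_l$ if and only if $Y$ is integrable, $\E Y=0$ and (\ref{HK}) holds.
\item[2)] Let $C_n$ be random matrices such that $C_n^\top C_n$ is the inverse of the sample covariance matrix. If the Student statistic $C_nU/\sqrt n$ converges in distribution to $\mathcal N(0,I_l)$, then $\E Y=0$ and (\ref{HK}) holds.
\end{enumerate}
\end{corollary}

\begin{remark}
Finite variance is not necessary. If the coordinates of $Y$ are independent and symmetric with $\Prob(|Y^{(j)}|>y)=y^{-2}$ for $y\ge1$, then statement 1) of Theorem \ref{T1} holds with $A_n=(n\log n)^{-1/2}I_l$. On the other hand, Wilks' theorem fails for every divergence in Assumption \ref{A1} as soon as one linear combination of $Y$ has a regularly varying tail of index less than two.
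\end{remark}

\subsection{Level of the tests when the limit is not chi-square}

\begin{theorem}\label{T2}
Suppose that Assumption \ref{A2} holds and that $\varphi$ satisfies Assumption \ref{A1}.b or \ref{A1}.c. If, for some $x_0>0$,
\begin{equation}\label{cons}
\limsup_{n\to\infty}\Prob(T_n>x)\le\Prob(\chi^2_l>x)\qquad\text{for all }x\ge x_0,
\end{equation}
then statement 1) of Theorem \ref{T1} holds.
\end{theorem}

\noindent Thus, whenever Wilks' theorem fails for EL, there are arbitrarily small $\alpha$ for which the upper limit of the rejection probability of the nominal level $\alpha$ test exceeds $\alpha$.

\begin{remark}
Theorem \ref{T2} is false for the $\chi^2$-divergence. Let $l=1$, and let $Y$ be symmetric with a slowly varying tail. The largest observation then dominates the sum of all the others \citep{Darling1952}. Hence $T_n\to1$ in probability, and (\ref{cons}) holds with $x_0=2$.
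\end{remark}

\begin{corollary}\label{C2}
Let $\mathcal P$ be a class of laws for $Y$ on which Assumption \ref{A2} holds uniformly, and let $\varphi$ satisfy Assumption \ref{A1}. Then
\[
\sup_{P\in\mathcal P}\ \sup_x\big|\Prob_P(T_n\le x)-\Prob(\chi^2_l\le x)\big|\longrightarrow0
\]
if and only if (\ref{crit}) holds uniformly on $\mathcal P$ for every $\delta>0$. In cases b) and c), this is also equivalent to $\limsup_n\sup_{P\in\mathcal P}\Prob_P(T_n>x)\le\Prob(\chi^2_l>x)$ for all large $x$.
\end{corollary}

\subsection{Test of the model}

We now take $P_0$ fixed, put $Y:=g(X,\theta_0)$, and consider $T_n^*$.

\begin{assumption}\label{A3}
a) $\Theta$ is compact and convex, and $\theta_0\in\operatorname{int}\Theta$ is the only zero of $\E[g(X,\cdot)]$ in $\Theta$; b) $g(x,\cdot)$ is twice continuously differentiable, and its first and second derivatives are bounded on $\Theta$ by $b(x)$, with $\E[b(X)^2]<\infty$; c) $G:=\E[\partial g(X,\theta_0)/\partial\theta]$ has rank $d<l$; d) the law of $Y$ is full and $\E|Y|^{4/3}<\infty$.
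\end{assumption}

\noindent Let $\Gamma$ be an $(l-d)\times l$ matrix whose kernel is the range of $G$. The vector $\Gamma Y$ consists of the overidentifying combinations of the moments.

\begin{theorem}\label{T3}
Under Assumptions \ref{A1} and \ref{A3}, $T_n^*\Rightarrow\chi^2_{l-d}$ if and only if $\Gamma Y$ satisfies (\ref{HK}). In cases b) and c) of Assumption \ref{A1}, this is also equivalent to $\limsup_n\Prob(T_n^*>x)\le\Prob(\chi^2_{l-d}>x)$ for all large $x$.
\end{theorem}

\begin{remark}
The remaining $d$ combinations of the moments may have infinite variance, and need not lie in any domain of attraction. The moment of order $4/3$ serves to make the curvature of the model negligible. If $g(x,\theta)=h(x)-G\theta$ and $\Theta=\R^d$, then $T_n^*$ is exactly the statistic (\ref{Tn}) built from $\Gamma h(X_i)$, and Theorem \ref{T1} applies with no moment assumption.
\end{remark}

\section{Concluding remarks and possible developments}

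\noindent The five standard divergences have the same domain of validity, and it is that of the central limit theorem. They differ outside this domain: the $\chi^2$ test can be conservative at all small levels, and the other four cannot. We do not know whether statement 4) of Theorem \ref{T1} can be extended to every divergence. In particular the power divergences with $\gamma>1$, $\gamma\ne2$, are not treated here. It would also be of interest to describe all the laws for which $T_n$ has some limit, as \citet{CG2004} did for Student's statistic, and to obtain quantitative forms of the converse.

\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{P1}}.\\
For $\gamma\ne0$ and $1+(1-\gamma)z>0$, the infimum defining $\rho(z)$ is attained at
\[
x(z)=(1+(1-\gamma)z)^{-1/(1-\gamma)},
\]
read as $e^{-z}$ when $\gamma=1$. We have $\rho'=x$ and $\rho=(1-x^\gamma)/\gamma$. For $\gamma<0$, $\rho$ therefore grows like a positive power of $z$, which gives b). For $\gamma=0$, $e^{\rho(z)}=(1+z)_+$, which gives c) with $a=2$.

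Let $0<\gamma\le1$ and $f:=e^\rho$. With $y(z):=\gamma\log x(z)$, we have $\log f'=-(e^y-1-y)/\gamma$. For $z>0$ with $(1-\gamma)z<1$, we have $y(-z)\ge-y(z)>0$. As $e^y-1-y$ increases on $[0,\infty[$ and is at least $e^{-y}-1+y$ there, we get $f'(z)\ge f'(-z)$. If $\gamma<1$, then $f(-z)$ tends to $0$ as $(1-\gamma)z\uparrow1$ and vanishes afterwards. So $f(z)+f(-z)$ is nondecreasing on $[0,\infty[$, and it starts from $2$. Finally $x(z)\ge e^{-z}$ for $z\ge0$, so $\rho(2)\ge1-e^{-2}>\log2$.\qed\\

\noindent\textbf{Proof of Proposition \ref{P2}}.\\
By exchangeability it suffices to compute $\E[Y_1^\top D^{-1}Y_2\mid H]$. Let $(w_i,u_i)$ be given by (\ref{wu}) with $y=Y_i$, and let $L$ be the Gram matrix of $H^{-1/2}Y_1$ and $H^{-1/2}Y_2$. Then $(Y_i^\top D^{-1}Y_k)_{i,k\le2}=I_2-(I_2+L)^{-1}$. Hence
\[
Y_1^\top D^{-1}Y_2=\frac{L_{12}}{(1+L_{11})(1+L_{22})-L_{12}^2}
=\frac{w_1w_2\,u_1^\top u_2}{1-(u_1^\top u_2)^2}
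=\sum_{j\text{ odd}}\big\langle w_1u_1^{\otimes j},w_2u_2^{\otimes j}\big\rangle .
\]
All terms of the series have the same sign, and the sum is at most $1$ in absolute value. So we may integrate term by term. Given $H$, the vectors $Y_1$ and $Y_2$ are i.i.d., and the $j$th term has expectation $|a_j(H)|^2$.\qed\\

\noindent We need three lemmas. Given deterministic matrices $A_n$, write $Z:=A_nY$ and $Z_i:=A_nY_i$, and consider the condition
\begin{equation}\label{neg}
n\Prob(|Z|>\delta)\to0\ \text{ for all }\delta>0,\qquad n\E[ZZ^\top;|Z|\le1]\to I_l .
\end{equation}
Put $b_n:=n\E[Z;|Z|\le1]$. A row-wise i.i.d.\ array whose sums converge in distribution is a null array. By the classical criterion for Gaussian convergence \citep[Theorem 5.15]{Kallenberg2002} and the Cram\'er--Wold device,
\begin{equation}\label{classical}
A_nU\Rightarrow\mathcal N(0,I_l)\quad\text{if and only if}\quad(\ref{neg})\text{ holds and }b_n\to0 .
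\end{equation}

\begin{lemma}\label{L1}
Assume (\ref{neg}), and let $\varphi$ be any divergence. If $b_n\to\beta$, then $T_n\Rightarrow|\mathcal N(\beta,I_l)|^2$. If $|b_n|\to\infty$, then $T_n\to\infty$ in probability. Consequently, if $\limsup_n\Prob(T_n>x)\le\Prob(\chi^2_l>x)$ for one $x>0$, then $A_nU\Rightarrow\mathcal N(0,I_l)$.
\end{lemma}

\begin{proof}
The matrix $A_n$ is invertible for large $n$, so we may compute $T_n$ from the $Z_i$. By (\ref{neg}), $\max_i|Z_i|\to0$ and $\sum Z_iZ_i^\top\to I_l$ in probability. The sum $V:=\sum Z_i$ equals $b_n+O_P(1)$, and $V\Rightarrow\mathcal N(\beta,I_l)$ if $b_n\to\beta$. By (\ref{rho}) and (\ref{dual}),
\[
T_n\ge2\lambda^\top V-|\lambda|^2+o_P(1)\qquad\text{whenever }\lambda=O_P(1).
\]
If $|b_n|\to\infty$, take $\lambda=b_n/|b_n|$. If $b_n\to\beta$, take $\lambda=V$ to get $T_n\ge|V|^2+o_P(1)$.

For the reverse inequality, let $\bar Z:=V/n$ and $C:=\sum(Z_i-\bar Z)(Z_i-\bar Z)^\top$, so that $C\to I_l$ in probability. The weights $x_i:=1-(Z_i-\bar Z)^\top C^{-1}V$ are feasible and $\max_i|x_i-1|\to0$. So $T_n\le(1+o_P(1))V^\top C^{-1}V$.

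The last assertion follows from (\ref{classical}) by taking subsequences, since a noncentral chi-square variable has a strictly larger tail than the central one at every $x>0$.
\end{proof}

\noindent The next normalization is akin to an M-functional of scatter; compare \citet{KT1991}.

\begin{lemma}\label{L2}
Let Assumption \ref{A2} hold and let $K>0$. For large $n$, there are invertible matrices $A_n$ and numbers $c_n$ such that
\begin{equation}\label{norm}
n\E\frac{|Z|^2}{1+|Z|^2}=K,\qquad n\E\frac{ZZ^\top}{(1+|Z|^2)^2}=c_nI_l .
\end{equation}
If moreover $n\Prob(|Z|>\delta)\to0$ for all $\delta>0$, then the matrices $(l/K)^{1/2}A_n$ satisfy (\ref{neg}).
\end{lemma}

\begin{proof}
The matrix $S$ is singular with probability at least $\Prob(\lambda^\top Y=0)^n$, for each $\lambda\ne0$. So $\inf_{\lambda\ne0}n\Prob(\lambda^\top Y\ne0)\to\infty$. Take $n$ so large that this infimum exceeds $K$.

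For positive semidefinite $B$, let $F(B):=n\E[Y^\top BY/(1+Y^\top BY)]$. The set $\{F\le K\}$ is closed and contains small multiples of $I_l$. It is also bounded. Otherwise it would contain matrices $B_k\succeq s_k\lambda_k\lambda_k^\top$ with $s_k\to\infty$ and $\lambda_k\to\lambda\ne0$, and Fatou's lemma would give $n\Prob(\lambda^\top Y\ne0)\le K$.

Let $B$ maximize the determinant on this set. Then $B$ is positive definite and $F(B)=K$. By dominated convergence $F$ is continuously differentiable near $B$, with nonzero gradient $n\E[YY^\top/(1+Y^\top BY)^2]$. By the multiplier rule this gradient is proportional to $B^{-1}$. Take $A_n:=B^{1/2}$.

Under the additional condition, (\ref{norm}) gives $n\E[ZZ^\top;|Z|\le1]=c_nI_l+o(1)$, with trace $K+o(1)$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{L3}
Let $v_1,\dots,v_m\in\R^l$ satisfy $\sum|v_i|^2\le l$, and let $J$ be a uniformly random subset of $\{1,\dots,m\}$ of size $k$. Put $\zeta:=|\sum_{i\in J}v_i-(k/m)\sum_{i\le m}v_i|$. Then $\E\zeta^2\le lk/m$, and for every $p\ge2$, $\E\zeta^p$ is bounded by a constant depending only on $p$ and $l$.
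\end{lemma}

\begin{proof}
By Theorem 4 of \citet{Hoeffding1963}, the absolute moments of each coordinate do not decrease if the sampling is done with replacement. In that case the first bound is a variance computation. The second is Rosenthal's inequality, since $\sum|v_i|^p\le l^{p/2}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}}.\\
\emph{1) implies 2).} We use (\ref{classical}) and work with $Z$ in place of $Y$. For unit vectors $e_n$, we have $n\E[(2e_n^\top Z)^2\wedge1]\to4$. So, for large $n$, the supremum in (\ref{crit}) involves only vectors with $|\lambda|<2$. For these, the expression in braces is at most $n\Prob(|Z|>\delta/2)+2|b_n|+3n\Prob(|Z|>1/2)$, which tends to $0$.

\emph{2) implies 1).} Apply Lemma \ref{L2} with $K=1/2$. Then $n\E[|Z|^2\wedge1]\le1$, so (\ref{crit}) applies to each coordinate of $Z$. It gives $n\Prob(|Z|>\delta)\to0$ and $b_n\to0$. We conclude by Lemma \ref{L2} and (\ref{classical}).

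By (\ref{classical}) and Lemma \ref{L1}, 1) implies 3), and 3) trivially implies 4). In cases b) and c) of Assumption \ref{A1}, the implication from 4) to 1) follows from Theorem \ref{T2}, whose proof below uses only the lemmas. It remains to treat $\varphi_2$. By (\ref{hot}), we may assume that
\[
Q\Rightarrow\chi^2_l .
\]
For a set $I$ of indices, let $U_I$ and $S_I$ be the corresponding partial sums.

\emph{Step 1: a version of $Q$ with bounded moments.} The variables $Q$ need not be uniformly integrable, so we use a small part of the sample as a ridge. Choose numbers $\delta_n>0$ such that $\delta_nS^{-1}\to0$ in probability. For $0<\varepsilon<1/2$, let $k:=\lceil\varepsilon n\rceil$, $N:=n-k$, $J:=\{N+1,\dots,n\}$, and
\[
B:=S_J+U_JU_J^\top+\delta_nI_l .
\]
This matrix is independent of $Y_1,\dots,Y_N$. For $r\in\{0,1,2\}$, put
\[
I_r:=\{1,\dots,N-r\},\qquad D_r:=B+S_{I_r},\qquad Q_r:=\|U_{I_r}\|^2_{D_r}.
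\]
Note that $\|U_J\|_{D_r}\le1$.

First let $\varepsilon$ be fixed, and write $I=I_r$ and $m=|I|+k$. We have
\[
U_I=\frac{|I|}{k}U_J+\frac mk\Big(U_I-\frac{|I|}{m}U_{I\cup J}\Big).
\]
Condition on the unordered sample indexed by $I\cup J$, and apply Lemma \ref{L3} to the vectors $v_i=(S_{I\cup J}+\delta_nI_l)^{-1/2}Y_i$. Since $D_r\succeq S_{I\cup J}+\delta_nI_l$, we obtain $\sqrt{Q_r}\le(1+\zeta)/\varepsilon$. So all moments of $Q_r$ are bounded in $n$.

By exchangeability, $\|Y_i\|_S^2=O_P(1/n)$ for $i=N-1,N$. Hence $D_r\succeq(1-o_P(1))S$, and
\[
\sqrt{Q_r}\le\|U\|_{D_r}+\|U_J\|_{D_r}+o_P(1)\le\sqrt Q+1+o_P(1).
\]
Together with uniform integrability, this gives $\limsup_n\E Q_r^4\le\E(\sqrt{\chi_l^2}+1)^8$. This bound does not depend on $\varepsilon$. We can therefore let $\varepsilon=\varepsilon_n$ tend to $0$ so slowly that
\begin{equation}\label{mom}
\limsup_n\E Q_r^4<\infty,\qquad r=0,1,2 .
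\end{equation}
We keep this choice from now on.

Given the unordered full sample, with $S$ invertible, $\tr(S^{-1}S_J)$ has mean $lk/n$. By Lemma \ref{L3}, $\|U_J\|_S^2$ has conditional mean at most $(k/n)^2Q+lk/n$. As $k/n\to0$, it follows that, in probability,
\begin{equation}\label{equiv}
S^{-1/2}D_rS^{-1/2}\to I_l,\qquad S^{-1/2}S_{I_r}S^{-1/2}\to I_l,\qquad Q_r-Q\to0 .
\end{equation}
By (\ref{mom}), we get $\E Q_0\to l$ and $\E Q_1^2\to l(l+2)$.

\emph{Step 2: the asymmetry is negligible.} The sum $\sum_{i\le N}\|Y_i\|^2_{D_0}=\tr(D_0^{-1}S_{I_0})$ is at most $l$, and it tends to $l$ in probability by (\ref{equiv}). Since $\E Q_0\to l$, Proposition \ref{P2} gives
\begin{equation}\label{odd}
N^2\,\E\big[|a_1(H)|^2+|a_3(H)|^2\big]\to0 ,
\end{equation}
where $H$ is distributed as $D_2$.

\emph{Step 3: random signs can be inserted.} Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs, independent of the data. For $0\le j\le N-1$, put
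\[
R_j:=\Big\|\sum_{i\le j}\sigma_iY_i+\sum_{j<i\le N-1}Y_i\Big\|^2_{D_1}.
\]
Thus $R_0=Q_1$. We replace one observation at a time, as in Lindeberg's method. Fix $j\ge1$, and set
\[
H_j:=D_1-Y_jY_j^\top,\qquad v:=H_j^{-1/2}\Big(\sum_{i<j}\sigma_iY_i+\sum_{j<i\le N-1}Y_i\Big).
\]
The matrix $H_j$ is distributed as $D_2$, and $(H_j,v)$ is independent of $(Y_j,\sigma_j)$. Let $(w,u)$ be given by (\ref{wu}) with $H=H_j$ and $y=Y_j$. The Sherman--Morrison formula gives
\[
R_{j-1}=|v|^2+|u|^2-(v^\top u)^2+2w\,v^\top u .
\]
The same formula holds for $R_j$, with the last term multiplied by $\sigma_j$. Therefore
\[
\E R_{j-1}^2-\E R_j^2=4\,\E\big[w\,(v^\top u)\big(|v|^2+|u|^2-(v^\top u)^2\big)\big].
\]
Integrating first over $Y_j$, we obtain
\begin{equation}\label{swap}
|\E R_{j-1}^2-\E R_j^2|\le4\sqrt l\ \E\big[(|v|+|v|^3)\big(|a_1(H_j)|+|a_3(H_j)|\big)\big].
\end{equation}

We claim that $\E|v|^6$ is bounded uniformly in $j$ and in large $n$. The $N-2$ vectors $H_j^{-1/2}Y_i$, with $i\le N-1$ and $i\ne j$, have squared norms summing to at most $l$. So the signed part of $v$ has bounded moments, by Khintchine's inequality. Given $B$ and the unordered set of these $N-2$ observations, the unsigned part is a sum over a uniformly random subset. By Lemma \ref{L3}, its norm is at most $\zeta$ plus a variable distributed as $\sqrt{Q_2}$. The claim follows from (\ref{mom}).

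Now sum (\ref{swap}) over $j$, and use the Cauchy--Schwarz inequality and (\ref{odd}). This gives $\E R_{N-1}^2-\E Q_1^2\to0$, so that $\E R_{N-1}^2\to l(l+2)$.

\emph{Step 4: each observation is negligible.} The matrix $\Pi:=(Y_i^\top D_1^{-1}Y_j)_{i,j\le N-1}$ has rank at most $l$ and eigenvalues in $[0,1]$. Also $R_{N-1}=\sigma^\top\Pi\sigma$. Integrating over the signs,
\[
\E R_{N-1}^2=\E\Big[(\tr\Pi)^2+2\tr\Pi^2-2\sum_i\Pi_{ii}^2\Big]\le l(l+2)-2\,\E\sum_i\Pi_{ii}^2 .
\]
Hence $\max_i\Pi_{ii}\to0$ in probability. By (\ref{equiv}), $\max_{i\le N-1}\|Y_i\|_S\to0$ in probability. Since $N-1\ge n/2$ for large $n$, exchangeability gives
\begin{equation}\label{lev}
\max_{i\le n}\|Y_i\|_S\to0\quad\text{in probability.}
\end{equation}

\emph{Step 5: a deterministic normalization.} For a fixed law, the link between (\ref{lev}) and asymptotic normality is due to \citet{Maller1993}. We give an argument for arrays. Let $\tilde Y_1,\dots,\tilde Y_n$ be an independent copy of the sample, with matrix $\tilde S$. Put $v_i:=(S+\tilde S)^{-1/2}Y_i$ and $\tilde v_i:=(S+\tilde S)^{-1/2}\tilde Y_i$. By (\ref{lev}), the largest of their norms tends to $0$ in probability, and their squared norms sum to $l$.

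Given the unordered pairs $\{Y_i,\tilde Y_i\}$, the matrix $\sum(v_iv_i^\top-\tilde v_i\tilde v_i^\top)$ is a sum with independent uniform signs. Its mean squared norm is at most $\sum(|v_i|^4+|\tilde v_i|^4)$, which tends to $0$ in probability. Hence $\tilde S^{-1/2}S\tilde S^{-1/2}\to I_l$ in probability. By Fubini's theorem, we can choose values $s_n$ of $\tilde S$ such that $s_n^{-1/2}Ss_n^{-1/2}\to I_l$ in probability.

Take $A_n:=s_n^{-1/2}$. Then $\sum Z_iZ_i^\top\to I_l$ and, by (\ref{lev}), $\max_i|Z_i|\to0$ in probability. The latter means that $n\Prob(|Z|>\delta)\to0$ for all $\delta>0$. The matrix $\sum Z_iZ_i^\top\one\{|Z_i|\le1\}$ also tends to $I_l$ in probability. Its mean is $C_n:=n\E[ZZ^\top;|Z|\le1]$, and its total variance is at most $n\E[|Z|^4;|Z|\le1]=o(1+\tr C_n)$. This forces $C_n\to I_l$. So (\ref{neg}) holds, and Lemma \ref{L1} gives statement 1).\qed\\

\noindent\textbf{Proof of Corollary \ref{C1}}.\\
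Assumption \ref{A2} holds because the law is full. Suppose that $A_nU\Rightarrow\mathcal N(0,I_l)$. For each $\lambda\ne0$, the ratio $\lambda^\top U/|(A_n^\top)^{-1}\lambda|$ is then asymptotically standard normal. So $\lambda^\top Y$ is in the domain of attraction of the normal law. It is therefore integrable, and the norming constants are $o(n)$. As no centering is used, its mean is zero. Part 1) now follows from Theorem \ref{T1} and the theorem of Hahn and Klass. For part 2), the squared norm of the Student statistic is Hotelling's statistic, so we can apply part 1) to $\varphi_2$.\qed\\

\noindent\textbf{Proof of Theorem \ref{T2}}.\\
Statement 1) says that the infimum over $A$ of the Prokhorov distance between the law of $AU$ and $\mathcal N(0,I_l)$ tends to $0$. So it suffices to prove it along a further subsequence of any given subsequence. We normalize as in Lemma \ref{L2}, with a constant $K\ge1$. By Lemmas \ref{L1} and \ref{L2}, it is enough to show that
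\begin{equation}\label{goal}
n\Prob(|Z|>\delta)\to0\qquad\text{for all }\delta>0 .
\end{equation}

\emph{Step 1: consequences of the tail bound.} For $0<s<1$, put
\[
\mu(s):=e^{x_0/2}+(1-s)^{-l/2}.
\]
Integrating (\ref{cons}) gives $\limsup_n\E[e^{sT_n/2}\wedge L]\le\mu(s)$ for every finite $L$. Hence, for uniformly integrable variables $W_n\ge0$,
\begin{equation}\label{UI}
W_n\le e^{s(T_n+o_P(1))/2}\quad\text{implies}\quad\limsup_n\E W_n\le\mu(s).
\end{equation}
We shall also use the inequality
\begin{equation}\label{pow}
y^s-1\ge s(y-1)-(1-s)(y-1)^2,\qquad y\ge0,
\end{equation}
which follows from $y^{s-1}\ge1-(1-s)(y-1)$.

For $M>0$, let $f:=\exp(\rho\wedge M)$. By (\ref{rho}), $f(z)=1+z+o(z^2)$ as $z\to0$. For $M\ge\log2$ we have $|f(z)-1|\le C_M(|z|\wedge1)$, where $C_M$ is $e^M$ times a constant depending only on $\varphi$. We claim that, for $t\ge1$ and deterministic vectors $\lambda_n$ with $|\lambda_n|\le t$,
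\begin{equation}\label{key}
\limsup_nn\E[f(\lambda_n^\top Z)-1]\le l\log(2+2C_M^2Kt^2)+C_0,
\end{equation}
where $C_0:=2+2\log(1+e^{x_0/2})$.

Put $\eta:=f(\lambda_n^\top Z)$ and $v:=2C_M^2Kt^2$. By (\ref{norm}), $n\E(\eta-1)^2\le v$. Take $s:=1-1/(2+v)$, so that $s\ge1/2$. Suppose that $n\E(\eta-1)\ge k\ge2$ along a subsequence. By (\ref{pow}), $n\E(\eta^s-1)\ge sk-1\ge0$ along it.

Let $V_n:=\prod_if(\lambda_n^\top Z_i)^s$. By (\ref{dual}), $V_n\le e^{sT_n/2}$. Since $|\eta^s-1|\le|\eta-1|$ and $\E\eta^s\ge1$, we have $\E V_n^2\le e^v(\E V_n)^2$. The variables
\[
W_n:=\Big(1+\frac{sk-1}{n}\Big)^n\frac{V_n}{\E V_n}\le V_n
\]
are therefore bounded in $L^2$. By (\ref{UI}), $e^{sk-1}\le\mu(s)\le(1+e^{x_0/2})(2+v)^{l/2}$. This gives $k\le l\log(2+v)+C_0$ and proves (\ref{key}).

\emph{Step 2: the case of Assumption \ref{A1}.b.} Take $K=1$, $a$ large and $M:=\rho(a)$. As $\rho$ is nondecreasing,
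\[
f(z)+f(-z)-2\ge e^M\one\{|z|\ge a\}-C(z^2\wedge1),
\]
with $C$ depending only on $\varphi$. Let $0<\delta\le1$ and let $e_j$ be a coordinate vector. Adding (\ref{key}) for the two vectors $\pm(a/\delta)e_j$ gives
\[
e^M\limsup_nn\Prob(|e_j^\top Z|\ge\delta)\le2Ca^2/\delta^2+2l\log(2+2C_M^2a^2/\delta^2)+2C_0 .
\]
Divide by $e^M$ and let $a\to\infty$. Since $a^2e^{-\rho(a)}\to0$, we obtain (\ref{goal}).

From now on Assumption \ref{A1}.c holds, and $M:=\rho(a)$. With $c:=e^M/2-1>0$, we have
\begin{equation}\label{even}
\tfrac12\big(f(z)+f(-z)\big)-1\ge c\,\one\{|z|\ge a\}\qquad\text{for all }z .
\end{equation}
Below, $C$ denotes constants depending only on $\varphi$, $l$ and $x_0$. In particular they do not depend on $K$. The right-hand side of (\ref{key}) is at most $C\log(2Kt)$.

\emph{Step 3: the small observations form a centered Gaussian part.} Let $0<\varepsilon\le1$. Apply (\ref{key}) to the vectors $\pm(a\sqrt l/\varepsilon)e_j$ and use (\ref{even}). This gives $\limsup_nn\Prob(|Z|>\varepsilon)\le C\log(2K/\varepsilon)$. By considering dyadic values of $\varepsilon$ and enlarging $C$, we can choose $\varepsilon_n\to0$ with $\varepsilon_n\ge1/n$ such that, for large $n$,
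\[
n\Prob(|Z|>\varepsilon)\le C\log(2K/\varepsilon)\qquad\text{for all }\varepsilon\in[\varepsilon_n,1].
\]
Call an observation \emph{large} if $|Z|>\varepsilon_n$, and \emph{small} otherwise. The probability $p_n$ of being large tends to $0$. Integrating the last bound,
\begin{equation}\label{large}
n\E\big[(t|Z|)\wedge1;\text{ large}\big]\le C\log(2Kt)\qquad\text{for all }t\ge1 .
\end{equation}

Let $\Sigma_n:=n\E[ZZ^\top;\text{ small}]$. By (\ref{large}), the large observations contribute at most $C\log(2K)$ to each expectation in (\ref{norm}). Hence
\[
\big(K/l-C\log(2K)-o(1)\big)I_l\preceq\Sigma_n\preceq2KI_l .
\]
Fix $K$ so large that $\Sigma_n\succeq I_l$ for large $n$, and pass to a subsequence along which $\Sigma_n\to\Sigma$.

Let $\beta_n:=n\E[Z;\text{ small}]$. Fix $t\ge1$, and take $\lambda_n$ of norm $t$ in the direction of $\beta_n$. By the expansion of $f$ and (\ref{large}),
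\[
n\E[f(\lambda_n^\top Z)-1]\ge t|\beta_n|-C\log(2Kt)-o(1).
\]
So (\ref{key}) gives $\limsup_n|\beta_n|\le Ct^{-1}\log(2Kt)$. Letting $t\to\infty$, we find that $\beta_n\to0$.

\emph{Step 4: the large observations make the tail too heavy.} Suppose that (\ref{goal}) fails. Then, along a subsequence, $n\Prob(|Z|>\delta)\ge\pi$ for some $\delta>0$ and $\pi>0$.

Write $Z_i=\xi_iZ_i^++(1-\xi_i)Z_i^-$, where all the variables are independent, $\xi_i$ is Bernoulli$(p_n)$, and $Z_i^+$ and $Z_i^-$ have the conditional laws of a large and of a small observation. By Step 3 and Lindeberg's theorem, $\sum_{i\le n}Z_i^-\Rightarrow\mathcal N(0,\Sigma)$. Moreover $\sum\xi_iZ_i^-\to0$ and $\sum(1-\xi_i)Z_i^-Z_i^{-\top}\to\Sigma$ in probability. Enlarging the probability space, we can therefore find for each $n$ a vector $\lambda\sim\mathcal N(0,\Sigma^{-1})$, independent of $(\xi_i,Z_i^+)_{i\le n}$, such that $\sum Z_i^--\Sigma\lambda\to0$ in probability. Put $q:=\lambda^\top\Sigma\lambda$. By (\ref{rho}) and (\ref{dual}),
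\[
\tfrac12T_n\ge\tfrac12q+\sum_{i:\,\xi_i=1}\log f(\lambda^\top Z_i^+)+o_P(1).
\]
For $0<s<1$ and $R\ge1$, let
\[
W_n:=\one\{|\lambda|\le R\}\,e^{sq/2}\prod_{i:\,\xi_i=1}f(\lambda^\top Z_i^+)^s .
\]
By (\ref{large}), these variables are bounded in $L^2$. So $\limsup_n\E W_n\le\mu(s)$ by (\ref{UI}).

Given $\lambda$, the product in $W_n$ has mean $(1+\kappa_n(\lambda)/n)^n\ge1+\kappa_n(\lambda)$, where, for fixed $\lambda$,
\[
\kappa_n(\lambda):=n\E[f(\lambda^\top Z)^s-1;\text{ large}].
\]
Let $\Prob_s$ be the law $\mathcal N(0,(1-s)^{-1}\Sigma^{-1})$ for $\lambda$. Absorbing the factor $e^{sq/2}$ into the Gaussian density, we get
\[
(1-s)^{l/2}\,\E W_n\ge\E_s\big[1+\kappa_n(\lambda);|\lambda|\le R\big].
\]
As $\Prob_s$ is symmetric, $\kappa_n$ can be replaced here by its even part. By (\ref{pow}), (\ref{even}) and (\ref{large}), for large $n$ this even part is at least
\[
s\,c\,n\Prob\big(|Z|>\delta,\ |\lambda^\top Z|\ge a\big)-(1-s)C\log\big(2K(1+|\lambda|)\big).
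\]
For every $z$ with $|z|>\delta$, we have $\Prob_s(|\lambda^\top z|<a)\le C'\sqrt{1-s}$, where $C'$ depends only on $a$, $\delta$ and $\Sigma$. Letting $n\to\infty$ and then $R\to\infty$, we obtain
\[
(1-s)^{l/2}\mu(s)\ge1+s\,c\,\pi\big(1-C'\sqrt{1-s}\big)-(1-s)C\,\E_s\log\big(2K(1+|\lambda|)\big).
\]
As $s\uparrow1$, the left-hand side tends to $1$ and the right-hand side to $1+c\pi$. This contradiction proves (\ref{goal}).\qed\\

\noindent\textbf{Proof of Corollary \ref{C2}}.\\
Each of the uniform statements holds if and only if it holds along every sequence of laws in $\mathcal P$. Apply Theorems \ref{T1} and \ref{T2} to these sequences, noting that the chi-square distribution function is continuous.\qed\\

\noindent\textbf{Proof of Theorem \ref{T3}}.\\
Let $T_n'$ be the statistic (\ref{Tn}) built from the vectors $\Gamma Y_i$, whose law is full and centered. We show that, for every finite $L$,
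\begin{equation}\label{transfer}
T_n^*\wedge L-T_n'\wedge L\to0\quad\text{in probability.}
\end{equation}
The theorem then follows from Corollary \ref{C1} and Theorem \ref{T2}.

By convexity, $\varphi(x)$ is at least a positive multiple of $(x-1)^2\wedge|x-1|$. So there is a constant $C$ such that all weights with $\sum x_i=n$ and $2\sum\varphi(x_i)\le L+1$ belong to
\[
\mathcal X:=\Big\{x\in\R^n:\ \sum x_i=n,\ \sum(x_i-1)^2\le C^2\Big\}.
\]
All the estimates below are uniform in $x\in\mathcal X$.

\emph{Step 1: the two constraints are nearly equivalent.} Put $m_x(\theta):=n^{-1}\sum x_ig(X_i,\theta)$. By the Marcinkiewicz--Zygmund law, $\sum Y_i=o(n^{3/4})$ and $\sum|Y_i|^2=o(n^{3/2})$ almost surely. The Cauchy--Schwarz inequality then gives $m_x(\theta_0)=o_P(n^{-1/4})$. In the same way, Assumption \ref{A3}.b shows that $m_x(\theta)\to\E[g(X,\theta)]$ in probability, uniformly in $\theta$, and that
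\begin{equation}\label{taylor}
m_x(\theta)=m_x(\theta_0)+G(\theta-\theta_0)+O_P\big(n^{-1/2}|\theta-\theta_0|+|\theta-\theta_0|^2\big).
\end{equation}

Suppose that $m_x(\theta)=0$. Then $\theta-\theta_0=o_P(1)$ by Assumption \ref{A3}.a, and so $\theta-\theta_0=o_P(n^{-1/4})$ by (\ref{taylor}). Multiplying (\ref{taylor}) by $\Gamma$ gives $\sum x_i\Gamma Y_i=o_P(\sqrt n)$.

Conversely, suppose that $\sum x_i\Gamma Y_i=0$. Then $m_x(\theta_0)=-Gu$ for some $u=o_P(n^{-1/4})$. With probability tending to one $\theta:=\theta_0+u$ lies in $\Theta$, and (\ref{taylor}) gives $\sum x_ig(X_i,\theta)=o_P(\sqrt n)$.

\emph{Step 2: the weights can be corrected.} Let $V_i:=\Gamma Y_i$ in the first case and $V_i:=g(X_i,\theta)$ in the second. In both cases $e:=\sum x_iV_i=o_P(\sqrt n)$. Since $Y$ is full and centered, it lies in no affine hyperplane. So we can choose $R$ such that the covariance matrix of $Y$ given $|Y|+b(X)\le R$ is nonsingular. Choose $\eta>0$ such that $\varphi$ is twice continuously differentiable on $[1-2\eta,1+2\eta]$, and let
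\[
I:=\{i:\ |Y_i|+b(X_i)\le R,\ |x_i-1|\le\eta\}.
\]
The second condition removes at most $C^2/\eta^2$ indices. Let $\bar V$ be the average of the $V_i$ over $I$, and put $D:=\sum_{i\in I}(V_i-\bar V)(V_i-\bar V)^\top$. By the law of large numbers, $D^{-1}=O_P(1/n)$.

Define $x_i':=x_i-(V_i-\bar V)^\top D^{-1}e$ for $i\in I$, and $x_i':=x_i$ otherwise. Then
\[
\sum x_i'=n,\qquad\sum x_i'V_i=0,\qquad\sum(x_i'-x_i)^2=e^\top D^{-1}e=o_P(1).
\]
On $[1-2\eta,1+2\eta]$, $|\varphi'(x)|$ is at most a constant times $|x-1|$. So the Cauchy--Schwarz inequality gives $\sum\varphi(x_i')=\sum\varphi(x_i)+o_P(1)$.

Thus any weights that are feasible for one of the two problems, with value at most $L+1$, can be turned into weights feasible for the other at a cost $o_P(1)$. This proves (\ref{transfer}).\qed

\end{document}
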